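# A short proof of the optimal-rate Gaussian approximation for non-stationary time series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnerjee, Karmakar and Wu proved four Gaussian approximation theorems of Komlós–Major–Tusnády type for non-stationary functions of i.i.d. variables. We give one short proof of all four. It needs no lower bound on variances, loses no logarithmic factor, and allows slower decay of dependence. The only input beyond textbook facts is Sakhanenko's theorem for independent summands, on which the earlier proofs also rest.

## 1. Introduction

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d., let $X_t=g_t(\dots,\varepsilon_{t-1},\varepsilon_t)$, $t\ge1$, be centred real random variables, and put $S_j=X_1+\dots+X_j$. Write $X_t^{(s)}$ for $X_t$ with $\varepsilon_s$ replaced by an independent copy. Fix $p>2$. Wu's dependence measures [16] are
$$\delta_k=\sup_t\|X_t-X_t^{(t-k)}\|_p,\qquad \Theta_m=\sum_{k\ge m}\delta_k .$$
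We assume Conditions 2.1 and 2.2 of [3]:

- **(D)** $\Theta_m\le K(m+1)^{-A}$ for all $m\ge0$, where $A>1$.
- **(UI)** For every $a>0$, $\ \sup_t E\big[|X_t|^p\mathbf 1\{|X_t|^p\ge an\}\big]\to0$ as $n\to\infty$.

The functions $g_t$ may depend on the sample size $n$, provided $K$ and $A$ do not. If only $X_1,\dots,X_n$ are given, set $X_t=0$ for $t>n$. Put
$$X_t^\oplus=\max\{-n^{1/p},\min\{X_t,n^{1/p}\}\},\qquad \tau_j=ES_j^2,\qquad \tau_j^\oplus=\operatorname{Var}(X_1^\oplus+\dots+X_j^\oplus).$$
Throughout, $Y$ and $Y^\oplus$ denote centred Gaussian sequences with the same covariances as $X$ and $X^\oplus$, and $B$, $B^\oplus$ denote standard Brownian motions.

### Known results

The optimal rate $o(n^{1/p})$ is due to Komlós, Major and Tusnády [10] for i.i.d. summands. Sakhanenko [14] treated independent summands, and Berkes, Liu and Wu [1] treated stationary sequences of the above form. Cuny, Dedecker and Merlevède [4] and Karmakar and Wu [9] adapted the method of [1], the latter to non-stationary vectors.

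Bonnerjee, Karmakar and Wu [3] identified the approximating process explicitly in the non-stationary case. Define
$$A_0=\max\Big\{1,\tfrac{(p-2)\left(p+1+\sqrt{p^2+10p+1}\right)}{4p}\Big\},\qquad A_0'=\max\Big\{1,\tfrac{(p-2)\left(p+2+\sqrt{p^2+20p+4}\right)}{8p}\Big\}.$$
Under (D) and (UI) they construct, for each $n$, couplings with the following errors $\max_{j\le n}|S_j-\Gamma_j|$. Here $w_l$ is the infimum of the variances of sums of $l$ consecutive terms.

| Theorem in [3] | Further hypotheses | $\Gamma_j$ | Error |
|---|---|---|---|
| 2.2 | $A>A_0$, $w_l\to\infty$ | $\sum_{t\le j}Y_t$ | $o_P(n^{1/p}\sqrt{\log n})$ |
| 2.2 | same | $\sum_{t\le j}Y^\oplus_t$ | $o_P(n^{1/p})$ |
| 2.4 | $A>A_0$ | $B(\tau_j)$ | $o_P(n^{1/p}\sqrt{\log n})$ |
| 2.4 | same | $B(\tau_j^\oplus)$ | $o_P(n^{1/p})$ |
| 2.3, 2.5 | $A>A_0'$, $w_l\ge cl$ for large $l$ | $\sum_{t\le j}Y_t$, $B(\tau_j)$ | $o_P(n^{1/p})$ |

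Ge and Liu [5] recently strengthened the reduction steps of [3] to obtain an almost sure version, with rate $n^{1/p}\sqrt{\log n}$, under stochastic domination. Bonnerjee and Karmakar [2] use a different method for random fields; it loses logarithms and its local coupling does not improve beyond $p=4$. I know of no proof of the theorems in the table other than the original one.

### What is proved here

**Theorem.** *Assume (D) and (UI), with*
$$A>\max\{1,(p-2)/4\}.$$
*For each $n$, an extension of the probability space carries $Y,Y^\oplus,B,B^\oplus$ with the following properties.*

*(a) For both $\Gamma_j=\sum_{t\le j}Y_t$ and $\Gamma_j=B(\tau_j)$,*
$$E\max_{j\le n}|S_j-\Gamma_j|=o(n^{1/p}).$$

*(b) The same holds for $\Gamma_j=\sum_{t\le j}Y_t^\oplus$ and $\Gamma_j=B^\oplus(\tau^\oplus_j)$. Moreover, $E\max_{j\le n}|S_j-B^\oplus(\tau_j)|=o(n^{1/p}\sqrt{\log n})$.*

*(c) If the $g_t$ do not depend on $n$, then $Y$ and $B$ in (a) can be chosen not to depend on $n$.*

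Since $A_0\ge A_0'\ge\max\{1,(p-2)/4\}$, this contains Theorems 2.2–2.5 of [3]. The last clause of (b) is included only because Theorem 2.4 there uses one Brownian motion for both clocks.

Part (a) removes both variance conditions and the logarithm. The threshold for $A$ is strictly lower for every $p>4$. At $p=6$ it is $1$, compared with $A_0'\approx1.72$ and $A_0\approx2.81$.

### Why the proof is shorter

The proof in [3] uses two systems of four constraints on exponents, a Rosenthal inequality for dependent variables, explicit conditional variance formulas, two variance regularizations, and a construction that inverts block covariance matrices. Three observations replace all of these.

1. Regrouping the series by the *oldest* innovation in each term gives a reverse martingale. Its Gaussian counterpart has independent increments, so there is no variance to regularize.
2. This martingale is an absolutely convergent sum of sequences that each have independent terms. Truncating these separately reduces the block moment bound to the independent case.
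3. One linear isometry from $L^2$ into a Gaussian space produces all the required Gaussian processes, with exact covariances.

The idea of conditioning on every third block and using Sakhanenko's theorem twice is due to Berkes, Liu and Wu [1]. Lemma 2 is a resampling version of it, in which no conditional variance has to be computed. Martingale approximation goes back to Gordin [6]. The reverse martingale structure of the projections below is used in [11, 12].

## 2. Tools

For $y\in\mathbb R^n$ let $|y|_*=\max_j|y_1+\dots+y_j|$, and let $y_I$ be the restriction of $y$ to an interval $I$. For integrable random vectors, the Wasserstein distance between their laws is
$$\mathsf d(y,z)=\min_{\text{couplings}}E|y-z|_*=\sup_f|Ef(y)-Ef(z)|,$$
where $f$ runs over the functions that are 1-Lipschitz for $|\cdot|_*$ [15, Theorems 4.1 and 5.10]. The second formula gives the triangle inequality. It also shows that $\mathsf d(y,z)\le E\Delta$ whenever the conditional laws of $y$ and $z$, given some $\sigma$-field, are at distance at most $\Delta$.

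Let $q>2$. Constants $C$ depend only on $q$, $K$ and $A$.

**Sakhanenko's theorem** ([14]; restated in [7, Theorem 1]). *Independent centred $y_1,\dots,y_n\in L^q$ can be coupled with independent centred Gaussians $z_1,\dots,z_n$ of the same variances so that $E|y-z|_*^q\le C\sum_iE|y_i|^q$.*

Suppose that $y$ and $z$ each have independent coordinates, and that $y_i$ and $z_i$ have the same first two moments. Centring both vectors and comparing them with the same Gaussian vector gives
$$\mathsf d(y,z)\le C\Big(\sum_i\big(E|y_i|^q+E|z_i|^q\big)\Big)^{1/q}.\tag{1}$$

**Rosenthal's inequality** [13], combined with Doob's, states that for independent centred $y_1,\dots,y_m$,
$$\big\||y|_*\big\|_q\le C\big(\sqrt m\,\max_i\|y_i\|_2+m^{1/q}\max_i\|y_i\|_q\big).\tag{2}$$

**Maxima.** For any random variables and any $r\ge1$,
$$E\max_{i\le N}|\xi_i|\le N^{1/r}\max_i\|\xi_i\|_r .\tag{3}$$
If each $\xi_i$ is centred Gaussian, then
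$$E\max_{i\le N}|\xi_i|\le\sqrt{2\log(2N)}\,\max_i\|\xi_i\|_2.\tag{4}$$

**Grouping.** Split the index set into at most $N$ consecutive intervals $I_i$, and let $\bar y$ be the vector of sums of $y$ over them. Moving each sum to the right end of its interval changes $y$ by at most $\max_i|y_{I_i}|_*$ in norm. So (3) gives
$$\mathsf d(y,z)\le\mathsf d(\bar y,\bar z)+N^{1/q}\Big(\max_i\big\||y_{I_i}|_*\big\|_q+\max_i\big\||z_{I_i}|_*\big\|_q\Big).\tag{5}$$

**Transfer** [8, Theorem 6.10]. Let $\xi,\zeta$ be random elements of Polish spaces, and let $\xi'$ have the law of $\xi$. Then an extension of the space carrying $\xi'$ carries a $\zeta'$ such that $(\xi',\zeta')$ has the law of $(\xi,\zeta)$.

## 3. The reverse martingale

Let $H_s$ be the space of square-integrable functions $\xi$ of $\varepsilon_s,\varepsilon_{s+1},\dots$ with $E[\xi\mid\varepsilon_{s+1},\varepsilon_{s+2},\dots]=0$. These spaces are closed and mutually orthogonal. If $V_s\in H_s$, then $V_n,\dots,V_1$ are martingale differences, so Doob's inequality gives
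$$E|V|_*\le4\sqrt n\,\max_{s\le n}\|V_s\|_2.\tag{6}$$
The same bound holds for independent centred $V_s$.

Let $H_{s,k}$ consist of the elements of $H_s$ that depend only on $\varepsilon_s,\dots,\varepsilon_{s+k}$. The projection onto it is
$$P_{s,k}\xi=E[\xi\mid\varepsilon_s,\dots,\varepsilon_{s+k}]-E[\xi\mid\varepsilon_{s+1},\dots,\varepsilon_{s+k}],$$
where the last term is $E\xi$ if $k=0$. It has norm at most $2$ on every $L^r$.

For $k\ge0$ and $s+k\ge1$, define
$$D_{s,k}=P_{s,k}X_{s+k}=E\big[X_{s+k}-X_{s+k}^{(s)}\mid\varepsilon_s,\dots,\varepsilon_{s+k}\big].\tag{7}$$
Then $\|D_{s,k}\|_p\le\delta_k$. Since $A>1$,
$$\Lambda:=\sum_{k\ge0}(k+1)\delta_k=\sum_{m\ge0}\Theta_m\le C.$$
For $s\ge1$ and $j\ge0$, put
$$D_s=\sum_{k\ge0}D_{s,k}\in H_s,\qquad M_j=\sum_{s=1}^jD_s,\qquad R_j=\sum_{k\ge1}\sum_{i=0}^{k-1}D_{j-i,k}.$$
The series converge absolutely in $L^p$, and $\|D_s\|_p,\|R_j\|_p\le\Lambda$.

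**Lemma 1.** *We have $S_j=M_j+R_0-R_j$ and $|\tau_j-EM_j^2|\le6\Lambda^2$.*

*Proof.* By telescoping and martingale convergence, $X_t=\sum_kD_{t-k,k}$. For each $k$,
$$\sum_{t=1}^jD_{t-k,k}=\sum_{s=1}^jD_{s,k}+\sum_{i=0}^{k-1}D_{-i,k}-\sum_{i=0}^{k-1}D_{j-i,k}.$$
Summing over $k$ gives the identity.

By orthogonality, $E[M_jD_{s,k}]$ vanishes unless $1\le s\le j$. In that case it equals $E[D_sD_{s,k}]$, which is at most $\Lambda\delta_k$ in modulus. Hence $E[M_jR_0]=0$ and $|E[M_jR_j]|\le\Lambda^2$. Since $E(R_0-R_j)^2\le4\Lambda^2$, expanding $ES_j^2$ gives the second claim. ∎

## 4. Finite range: cutting the chain

**Lemma 2.** *Let $1\le m\le n$ and $U_s\in H_{s,m}$ for $1\le s\le n$. Suppose that $\big\||U_I|_*\big\|_q\le\beta$ for every interval $I$ of at most $m$ indices. Let $G$ have independent coordinates $G_s\sim N(0,EU_s^2)$. Then*
$$\mathsf d(U,G)\le C(n/m)^{1/q}\beta .$$

*Proof.* Let $N=\lceil n/m\rceil\le 2n/m$ and $\rho=N^{1/q}\beta$. Let $\eta_i=(\varepsilon_s)_{(i-1)m<s\le im}$. Let $b_i$ and $\bar G_i$ be the sums of $U_s$ and $G_s$ over the same range of $s$. Terms with $s\notin[1,n]$ are read as zero. Then
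$$b_i=f_i(\eta_i,\eta_{i+1}),$$
where $f_i$ integrates to zero in its first argument.

By orthogonality, $\|\bar G_i\|_2=\|b_i\|_2\le\beta$. By Doob's inequality, the maximal partial sum of $G$ within a block therefore has $L^q$ norm at most $C\beta$. So (5) gives
$$\mathsf d(U,G)\le\mathsf d(b,\bar G)+C\rho .$$

Take an independent copy $(\eta_i')$ of $(\eta_i)$, and cut every third link:
$$b'_{3l}=b_{3l},\qquad b'_{3l+1}=b_{3l+1},\qquad b'_{3l+2}=f_{3l+2}(\eta'_{3l+2},\eta_{3l+3}).$$
We compare $b'$ first with $b$ and then with $\bar G$.

*The cut preserves two conditional moments.* Let $\mathcal G=\sigma(\eta_{3l}:l\in\mathbb Z)$, and put
$$T_l=b_{3l}+b_{3l+1}+b_{3l+2},\qquad T_l'=b_{3l}+b_{3l+1}+b'_{3l+2}.$$
Given $\mathcal G$, the pair $(T_l,T_l')$ depends only on $\eta_{3l+1},\eta_{3l+2},\eta'_{3l+2}$. These pairs are thus conditionally independent.

The variables $b_{3l+2}$ and $b'_{3l+2}$ have the same conditional law. The products
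$$b_{3l}\,b_{3l+2},\qquad b_{3l+1}\,b_{3l+2},\qquad (b_{3l}+b_{3l+1})\,b'_{3l+2}$$
have conditional mean zero: integrate first over $\eta_{3l+2}$, $\eta_{3l+1}$ and $\eta'_{3l+2}$, respectively. Hence $T_l$ and $T_l'$ have the same first two conditional moments. Applying (1) conditionally, and then Jensen's inequality,
$$\mathsf d(T,T')\le C\,E\Big[\Big(\sum_lE\big[|T_l|^q+|T_l'|^q\mid\mathcal G\big]\Big)^{1/q}\Big]\le C\rho .$$
By (5), $\mathsf d(b,b')\le C\rho$.

*The cut creates independence.* Now group the indices as $\{3l-1,3l,3l+1\}$. The sum $b'_{3l-1}+b'_{3l}+b'_{3l+1}$ depends only on $\eta'_{3l-1},\eta_{3l},\eta_{3l+1},\eta_{3l+2}$, so these sums are independent. Each has the law of $b_{3l-1}+b_{3l}+b_{3l+1}$. By orthogonality, it therefore has the mean and variance of $\bar G_{3l-1}+\bar G_{3l}+\bar G_{3l+1}$. Now (1) and (5) give $\mathsf d(b',\bar G)\le C\rho$. ∎

## 5. Coupling the martingale

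**Proposition 3.** *Let $D=(D_s)_{s\le n}$, and let $G$ have independent coordinates $G_s\sim N(0,ED_s^2)$. Under the hypotheses of the theorem,*
$$E\max_{j\le n}|S_j-M_j|=o(n^{1/p})\qquad\text{and}\qquad\mathsf d(D,G)=o(n^{1/p}).$$

*Proof.* **Parameters.** Since $A>(p-2)/4$, we can choose $\gamma$ with $(\frac12-\frac1p)/A<\gamma<\frac2p$. Put $m=\lceil n^\gamma\rceil$, and fix $q>p$ with $\frac1q+\frac\gamma2<\frac1p$. Then
$$\sqrt n\,\Theta_m+n^{1/q}\sqrt m=o(n^{1/p}).\tag{8}$$

**Truncation.** Call $\xi=u+v$ an *$a$-splitting* if
$$n^{1/q}\|u\|_q\le a\,n^{1/p}\qquad\text{and}\qquad n^{1/2}\|v\|_2\le a\,n^{1/p}.$$
For $c>0$, the choice $u=\xi\mathbf 1\{|\xi|\le cn^{1/p}\}$ gives
$$nE|u|^q\le c^{q-p}n^{q/p}E|\xi|^p,\qquad nEv^2\le c^{2-p}n^{2/p}E\big[|\xi|^p\mathbf 1\{|\xi|>cn^{1/p}\}\big].$$
We use this in two ways.

- Taking $c=\delta_k$ shows that $D_{s,k}$ has a $\delta_k$-splitting. (If $\delta_k=0$, then $D_{s,k}=0$.)
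- Take $c=c_n\to0$ slowly enough, and use (UI) and $\|X_t\|_p\le\Lambda$. This shows that every $X_t$ has an $\omega_n$-splitting, where $\omega_n\to0$ does not depend on $t$.

Let $a_k=\min\{\delta_k,\omega_n\}$. Apply $P_{s,k}$ to the splitting of $D_{s,k}$ or to that of $X_{s+k}$, whichever has the smaller constant. This gives a $2a_k$-splitting
$$D_{s,k}=U_{s,k}+V_{s,k},\qquad U_{s,k},V_{s,k}\in H_{s,k}.$$
In particular, $\|U_{s,k}\|_2\le\delta_k+2a_k\le3\delta_k$. For every $L\ge1$,
$$\lambda_n:=\sum_{k\ge0}(k+1)a_k\le L^2\omega_n+L\Theta_L+\sum_{i\ge L}\Theta_i\le L^2\omega_n+CL^{1-A}.$$
Hence $\lambda_n\to0$.

**The remainder.** Apply (3) with $r=q$ to the $U_{s,k}$ and with $r=2$ to the $V_{s,k}$. This gives
$$E\max_{1\le j\le n}|R_j|\le\sum_{k\ge1}\sum_{i=0}^{k-1}E\max_{1\le j\le n}|D_{j-i,k}|\le4\lambda_nn^{1/p}.$$
Together with Lemma 1 and $E|R_0|\le\Lambda$, this proves the first claim.

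**Reduction to finite range.** Let $U_s=\sum_{k\le m}U_{s,k}\in H_{s,m}$. Then $D_s-U_s\in H_s$, and
$$\sqrt n\,\|D_s-U_s\|_2\le2\lambda_nn^{1/p}+\sqrt n\,\Theta_m=o(n^{1/p}).$$
By (6), $\mathsf d(D,U)=o(n^{1/p})$.

Realize $G_s=\|D_s\|_2Z_s$ with i.i.d. standard normal $Z_s$, and put $G'_s=\|U_s\|_2Z_s$. Since $\|G_s-G_s'\|_2\le\|D_s-U_s\|_2$, inequality (6) also gives $\mathsf d(G,G')=o(n^{1/p})$.

**Block moments.** For fixed $k$, the variables $U_{s,k}$ with $s$ in one residue class modulo $k+1$ depend on disjoint sets of innovations. They are therefore independent and centred. Apply (2) to each class, and sum over the classes and over $k$. For every interval $I$ of at most $m$ indices, we get
$$\big\||U_I|_*\big\|_q\le C\sum_{k\le m}(k+1)\big(\sqrt m\,\delta_k+(m/n)^{1/q}a_kn^{1/p}\big)\le C\big(\sqrt m+(m/n)^{1/q}\lambda_nn^{1/p}\big).$$
Lemma 2 and (8) now give
$$\mathsf d(U,G')\le C\big(n^{1/q}\sqrt m+\lambda_nn^{1/p}\big)=o(n^{1/p}).$$
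The triangle inequality along $D,U,G',G$ proves the second claim. ∎

## 6. Proof of the theorem

Take an orthonormal basis $(e_i)$ of the square-integrable functions of the innovations, and i.i.d. standard normal variables $Z_i$. Define the isonormal process
$$W\xi=\sum_iE[\xi e_i]\,Z_i .$$
The map $W$ is linear, its values are jointly Gaussian and centred, and $E[W\xi\,W\zeta]=E[\xi\zeta]$. In particular, it turns orthogonal variables into independent ones.

**(a)** The vector $(WD_s)_{s\le n}$ has the law of $G$. By Proposition 3 and transfer, we can realize $(Z_i)$ on an extension of the original space so that $E\max_{j\le n}|M_j-WM_j|=o(n^{1/p})$. The first claim of Proposition 3 then gives
$$E\max_{j\le n}|S_j-WM_j|=o(n^{1/p}).\tag{9}$$

Set $Y_t=WX_t$, which has the required covariances. The process $(WM_j)_j$ has independent centred Gaussian increments. By transfer again, there is a Brownian motion $B$ with $B(EM_j^2)=WM_j$ for all $j$. By Lemma 1, the variables
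$$\sum_{t\le j}Y_t-WM_j=W(R_0-R_j),\qquad B(\tau_j)-WM_j=B(\tau_j)-B(EM_j^2)\tag{10}$$
are centred Gaussian with variance at most $6\Lambda^2$. By (4), their expected maxima in modulus over $j\le n$ are $O(\sqrt{\log n})$. With (9), this proves (a).

**(b)** Truncation is 1-Lipschitz, so it does not increase $\delta_k$. Thus Section 3 applies to $X_t^\oplus-EX_t^\oplus$ and yields $D_s^\oplus$, $M_j^\oplus$, $R_j^\oplus$ with the same bounds.

Write $X_t-X_t^\oplus=\phi(X_t)$, where $\phi$ is 1-Lipschitz and vanishes on $[-n^{1/p},n^{1/p}]$. The difference $\phi(X_t)-\phi(X_t^{(s)})$ is at most $|X_t-X_t^{(s)}|$ in modulus. It vanishes outside an event of probability at most
$$\pi_n=2\sup_tP(|X_t|>n^{1/p}),$$
and $\pi_n=o(1/n)$ by (UI). By (7) and Hölder's inequality, for $1\le r<p$,
$$\sup_s\|D_s-D_s^\oplus\|_r\le\sum_k\delta_k\,\pi_n^{1/r-1/p}=o(n^{1/p-1/r}).\tag{11}$$

The variables $W(D_s-D_s^\oplus)$ are independent. So (6) and (11) with $r=2$ show that (9) also holds with $WM_j^\oplus$ in place of $WM_j$. Set $Y_t^\oplus=W(X_t^\oplus-EX_t^\oplus)$, and choose $B^\oplus$ with $B^\oplus(E(M_j^\oplus)^2)=WM_j^\oplus$. The argument at (10) gives the first assertion of (b).

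For the last assertion, use (11) with $r=p/(p-1)$. Uniformly in $j\le n$,
$$|EM_j^2-E(M_j^\oplus)^2|\le\sum_{s\le n}\|D_s-D_s^\oplus\|_r\,\|D_s+D_s^\oplus\|_p=o(n^{2/p}).$$
By Lemma 1, the centred Gaussian variables $B^\oplus(\tau_j)-WM_j^\oplus$ therefore have variance $o(n^{2/p})$, uniformly in $j\le n$. Now apply (4).

This completes the proof of Theorems 2.2–2.5 of [3]. It remains to prove the additional claim (c).

**(c)** It suffices to obtain (9) for all $n$ with a single $W$. Let $J_r=[2^r,2^{r+1})$ for $r\ge0$. For $s\in J_r$, put
$$D_s'=\sum_{k\ge0:\ s+k\in J_r}D_{s,k}.$$
For each $k$, at most $k$ indices $s\in J_r$ lose the term $D_{s,k}$. Hence $E|(D-D')_{J_r}|_*\le\Lambda$. Restriction to an interval is 2-Lipschitz for $|\cdot|_*$, so Proposition 3 with $n=2^{r+1}$ gives
$$\mathsf d(D'_{J_r},G_{J_r})\le\Lambda+o(2^{r/p}).$$

The vectors $D'_{J_r}$ are independent, and so are the vectors $G_{J_r}$. The product of their optimal couplings is therefore a coupling of the infinite sequences $D'$ and $G$. Transfer it to the original space, and realize $W$ so that $WD_s=G_s$ for all $s$. Then
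$$E\max_{j\le n}|M_j-WM_j|\le\sum_{r:\,2^r\le n}\big(2\Lambda+o(2^{r/p})\big)=o(n^{1/p}).$$
This gives (9), and the rest of the proof of (a) applies unchanged. ∎
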